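\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\s}{\mathfrak{S}}
\newcommand{\Hb}{\mathbf{H}}
\newcommand{\Zb}{\mathbf{Z}}
\newcommand{\ZC}{\mathcal{Z}}
\newcommand{\LG}{\mathfrak{L}}
\newcommand{\Lb}{\overline{\LG}}
\newcommand{\NC}{\mathcal{N}}
\newcommand{\eu}{\mathrm{eu}}
\newcommand{\reg}{\mathrm{reg}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title{Normality of leaf closures in Calogero--Moser varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

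\begin{abstract}
Bellamy, Maksimau and Schedler proved that, for wreath products, the closure of a symplectic leaf in a Calogero--Moser variety becomes a Calogero--Moser variety after normalization. We study when the normalization can be dropped, for wreath products and for all complex reflection groups, at every parameter. With a single exception, the answer depends only on the parabolic subgroup labeling the leaf. It is given by a surjectivity condition on invariants, and we list the cases explicitly for all non-zero parameters. For irreducible Coxeter groups with nowhere vanishing parameter, exactly six labels give non-normal closures. The exception is $G_{25}\subset G_{32}$, where we show that normality does depend on the parameter.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite group of symplectic transformations of a complex vector space $V$. Etingof and Ginzburg \cite{EG} deformed $V/G$ to a family of normal Poisson varieties $\ZC_c(G,V)$, the Calogero--Moser varieties. Each has finitely many symplectic leaves, and each leaf $\LG$ is labeled by a parabolic subgroup $P\subset G$, up to conjugacy \cite{Be1,Lo1}. We write $N=N_G(P)/P$.

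For complex reflection groups, Bonnaf\'e \cite[Conjecture B]{Bo1} predicted that the normalization of $\Lb$ is a Calogero--Moser variety for $N$. The main theorem of Bellamy, Maksimau and Schedler \cite[Theorem 1.1]{BMS} is this statement for the wreath products $\Gamma_n=\Gamma^n\rtimes\s_n$, where $\Gamma\subset SL(2,\C)$ is finite. They also show that $\Lb$ is normal at non-zero level, and observe that it need not be at level zero.

This article is about $\Lb$ itself. Say that $(G,P)$ has the \emph{restriction property} if the restriction map
\[
\C[V]^G\longrightarrow \C[V^P]^N
\]
is surjective. At $c=0$ this is just a restatement of the normality of $\Lb$. Our main result is that, with one exception, it governs all parameters.

\begin{thm}\label{thm:main}
Let $G$ be a wreath product $\Gamma_n$, or an irreducible complex reflection group acting on $V=\h\oplus\h^*$. Let $c$ be any parameter and $\LG\subset\ZC_c(G,V)$ a leaf labeled by $P$. Assume $(G,P)\neq(G_{32},G_{25})$. The following are equivalent.
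\begin{enumerate}
\item[(i)] $\Lb\cong\ZC_{c'}(N,V^P)$ for some $c'$.
\item[(ii)] $\Lb$ is normal.
\item[(iii)] $(G,P)$ has the restriction property.
\end{enumerate}
\end{thm}

For complex reflection groups the isomorphism in (i) can be chosen Poisson and $\C^\times$-equivariant. Reducible groups are handled factor by factor. The proof does not assume Bonnaf\'e's conjecture.

\subsection{The classification}
The cases $P=1$ and $P=G$ are trivial. For the others we obtain the following list.

\begin{thm}\label{thm:list}
In the setting of Theorem~\ref{thm:main}, assume $1\ne P\ne G$.
\begin{enumerate}
\item[(i)] If $G=\Gamma_n$ and $P=\Gamma_m\times\s_\lambda$, then $\Lb$ is normal if and only if $\lambda=(a^k)$ is rectangular.
\item[(ii)] If $G=G(\ell,p,n)$ and $P=G(\ell,p,m)\times\s_\lambda$, with $m\neq1$ when $p=\ell$, then $\Lb$ is normal if and only if $\lambda=(a^k)$ and one of the following holds: $m>0$; $p\mid a$; $k=1$ and $a\mid p$.
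\item[(iii)] If $G$ is an exceptional complex reflection group and $c\neq0$, then $\Lb$ is normal if and only if either $\dim\LG=2$ and $|N|$ is a degree of $G$, or $(G,P)$ is one of $(F_4,A_2)$, $(F_4,\widetilde A_2)$, $(G_{26},A_1)$.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor:coxeter}
Let $G$ be an irreducible finite Coxeter group and assume $c$ vanishes nowhere. Then $\Lb$ is a Calogero--Moser variety for $N$, unless $(G,P)$ is one of
\[
(E_6,D_4),\quad(E_7,D_4),\quad(E_8,D_4),\quad(E_8,E_6),\quad(F_4,B_2),\quad(H_4,I_2(5)).
\]
In these six cases $\Lb$ is not normal.
\end{cor}

Thus the normality at non-zero level in \cite[Proposition 1.4]{BMS} does not extend to all Weyl groups, even at equal parameters.

The corresponding question for strata of $\h/G$ goes back to Richardson \cite{Ri}. It was answered in \cite{DR} for Coxeter groups and in \cite{ABDR} in general, and we use that answer. Part (i) of Theorem~\ref{thm:list} is the easy part. It is in \cite{BMS} at non-zero level and for $\C^{2n}/\s_n$, and it may overlap with the work of Bellamy and Schedler on quiver varieties that is announced there.

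\subsection{The group $G_{32}$}
The excluded pair is a real exception.

\begin{thm}\label{thm:G32}
The pair $(G_{32},G_{25})$ does not have the restriction property, and for some $c\neq0$ it labels a leaf with non-normal closure. For generic $c$, however, there is a unique leaf with this label, and its closure is a Calogero--Moser variety for $N=\mu_6$.
\end{thm}

For this one pair we do not decide normality at all of the non-generic parameters, which form finitely many lines.

\subsection{Method of proof}
The restriction property gives normality by a degeneration argument. The converse is harder, since a non-normal variety can deform to a normal one, as Theorem~\ref{thm:G32} illustrates. If $\Lb$ is normal, then certain functions and vector fields on $\h^P$ lift to central elements of the Cherednik algebra. We let these act on Verma modules, using the Gaudin operators of Bonnaf\'e and Rouquier \cite{BR}. A linear character then produces an invariant function on $\h$, and an exterior power of $\h$ produces an invariant vector field. In the non-normal exceptional cases these cannot exist.

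Lists of parabolic subgroups, the groups $N$ and the restricted arrangements are taken from the tables in \cite[Appendix C]{OT}, \cite{ABDR} and \cite{MT}.

\subsection{Outline of the article}
Section~\ref{sec:CM} collects background. Section~\ref{sec:normal} gives the sufficient condition and the obstruction coming from linear characters. Section~\ref{sec:infinite} treats the infinite families. The obstruction coming from exterior powers is in Section~\ref{sec:exterior}, and Section~\ref{sec:exceptional} applies both obstructions to the exceptional groups. Theorem~\ref{thm:G32} is proved in Section~\ref{sec:G32}.

\section{Calogero--Moser varieties}\label{sec:CM}

\subsection{Dunkl operators}
We refer to \cite{EG,BR} for the following. Let $W\subset GL(\h)$ be a complex reflection group with $\h^W=0$. For a reflecting hyperplane $H=\ker\alpha_H$, let $W_H$ be its pointwise stabilizer and $\pi_H\in\End\h$ the $W_H$-equivariant projection with kernel $H$. For $v\in\h$, let $\eta_v$ be the corresponding linear function on the fibres of $T^*\h$. Given a $W$-equivariant family of elements $a_H\in\C W_H$, put
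\[
\theta(v)=\sum_H\frac{\alpha_H(v)}{\alpha_H}\,a_H,\qquad y_v=\eta_v-\theta(v).
\]
The rational Cherednik algebra $\Hb_c(W)$ at $t=0$ is the subalgebra of $\C[T^*\h^\reg]\rtimes W$ generated by $\C[\h]\rtimes W$ and the $y_v$. The parameter $c$ is the family $(a_H)$ modulo addition of scalars. Adding scalars changes the embedding by a translation along an invariant closed one-form. We write $\Hb_c(W,\h)$ when the space needs to be specified.

The centre is the Poisson algebra $\Zb_c(W)=\Hb_c(W)\cap\C[T^*\h^\reg]^W$, and $\ZC_c(W)=\Spec\Zb_c(W)$. It is finite over $\C[\h]^W\otimes\C[\h^*]^W$. It is graded by \emph{weight}, with $\h^*$ in weight $1$ and $\h$ in weight $-1$. It is also filtered by \emph{order}, that is, by degree in the $\eta_v$, and $\gr\Zb_c(W)=\C[V]^W$. The roles of $\h$ and $\h^*$ can be exchanged throughout.

An invariant vector field $\xi=\sum\xi_i\eta_i$ is tangent to every $H$. Hence
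\begin{equation}\label{eq:field}
\xi=\sum_i\xi_iy_i+\sum_H\frac{\alpha_H(\xi)}{\alpha_H}\,a_H
\end{equation}
belongs to $\Zb_c(W)$. In particular so does $\eu=\sum x_i\eta_i=\sum x_iy_i+\sum a_H$, whose Hamiltonian flow is the $\C^\times$-action defining the weight. In rank one, if $k_1,\dots,k_m$ are the eigenvalues of $a_H$, then
\begin{equation}\label{eq:rankone}
\Zb_c(\mu_m)=\C\Big[x^m,\ \eu,\ x^{-m}\prod_j(\eu-k_j)\Big].
\end{equation}

\subsection{Verma modules and cuspidal points}
For a $W$-module $E$, let $\Delta(E)=\C[\h]\otimes E$ be the Verma module, in which the $y_v$ kill $1\otimes E$. Over $\h^\reg$ the $\eta_v$ act by the commuting matrices $\theta_E(v)$ given by $\theta(v)$. So $z\in\Zb_c(W)$ acts by
\begin{equation}\label{eq:Az}
A_z(x)=z(x,\theta_E(x)),\qquad A_z\in(\C[\h]\otimes\End E)^W.
\end{equation}
If $z$ has weight $d$, then $A_z$ is homogeneous of degree $d$.

For irreducible $E$, the character $z\mapsto A_z(0)$ is a point $o_E\in\ZC_c(W)$. These are all the $\C^\times$-fixed points, and the fibres of $E\mapsto o_E$ are called \emph{families}. A \emph{cuspidal point} is a zero-dimensional leaf. It is necessarily $\C^\times$-fixed. A $W$-module is \emph{rigid} if it becomes an $\Hb_c(W)$-module on letting $\h$ and $\h^*$ act by zero. We use the following facts.
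\begin{itemize}
\item The smooth locus of $\ZC_c(W)$ is the Azumaya locus of $\Hb_c(W)$, and $\ZC_c(\s_n)$ is smooth for $c\ne0$ \cite{EG}.
\item If $\{E\}$ is a family, then $o_E$ is a smooth point \cite[5.3]{Go}.
\item If $E$ is irreducible and rigid, then $o_E$ is cuspidal \cite[Theorem C]{BT}.
\end{itemize}

\subsection{The symplectic leaves}\label{sec:leaves}
Let $P$ be a parabolic subgroup. Write $X=\h^P$, and let $\h_P$ be its $P$-stable complement. Let $U_P\subset\h$ be the complement of the hyperplanes not containing $X$, and put $X^\circ=X\cap U_P$. We abbreviate $\Zb_c(P,\h_P)$ to $\Zb_c(P)$, so that $\Zb_c(P,\h)=\Zb_c(P)\otimes\C[T^*X]$.

We recall the \'etale form of the Bezrukavnikov--Etingof isomorphism \cite{BE,Be1}. The map $U_P/P\to\h/W$ is \'etale, and the pullback of $\h$ along it is $W\times_PU_P$. The component $U_P$ gives an idempotent $\varepsilon$ in $\Hb'=\C[U_P]^P\otimes_{\C[\h]^W}\Hb_c(W)$, whose $W$-conjugates are orthogonal with sum $1$. The algebra $\varepsilon\Hb'\varepsilon$ is generated by $\C[U_P]\rtimes P$ and the $\varepsilon y_v\varepsilon$, which are the Dunkl operators of $P$. Thus $\Hb'$ is a matrix algebra over the localization of $\Hb_c(P,\h)$ to $U_P$, and
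\begin{equation}\label{eq:BE}
\C[U_P]^P\cdot\Zb_c(W)=\C[U_P]^P\cdot\Zb_c(P,\h)\quad\text{inside }\C[T^*\h^\reg].
\end{equation}

Let $o\in\ZC_c(P)$ be cuspidal. By \eqref{eq:BE}, evaluation at $o$ defines a Poisson homomorphism
\[
\Zb_c(W)\longrightarrow\C[T^*X^\circ],\qquad z\mapsto z|_\LG .
\]
Its kernel $\mathfrak p$ is the ideal of the closure of a leaf $\LG=\LG(P,o)$. The leaves labeled by $P$ correspond in this way to the $N$-orbits of cuspidal points \cite{Be1,Lo1,Bo1}. Since there are finitely many of them, continuity shows that $\LG(P,o)$ does not change when scalars are added to the $a_H$. The map $X^\circ/N\to\h/W$ is an embedding, so \eqref{eq:BE} gives
\begin{equation}\label{eq:ff}
\C(\Lb)=\C(T^*X)^{N_o},
\end{equation}
where $N_o$ is the stabilizer of $o$.

If $z$ has order at most $k$, then so does $z|_\LG$. Its part of order $k$ is the restriction to $T^*X^\circ\subset V^P$ of the symbol of $z$. Indeed, this is clear for elements of $\Zb_c(P)\otimes\C[T^*X]$, and \eqref{eq:BE} respects order. By \cite{Ma}, the zero set of $\gr\mathfrak p$ is irreducible, so it is the image of $V^P$ in $V/W$.

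\begin{lem}\label{lem:heredity}
Let $Q\supset P$ be parabolic, and let $\LG_Q\subset\ZC_c(Q)$ be the leaf defined by $(P,o)$. If $\Lb$ is normal, then so is $\overline{\LG_Q}$.
\end{lem}

\begin{proof}
By \eqref{eq:BE} for $Q$, the part of $\ZC_c(Q)\times T^*\h^Q$ lying over $U_Q/Q$ is \'etale over $\ZC_c(W)$. The preimage of $\Lb$ is normal. By dimension, one of its components is the part of $\overline{\LG_Q}\times T^*\h^Q$ lying over $U_Q/Q$. This component maps smoothly onto $\overline{\LG_Q}$.
\end{proof}

\section{Normality of a leaf closure}\label{sec:normal}

Calogero--Moser varieties are normal, so (i) implies (ii) in Theorem~\ref{thm:main}. For $c=0$ the whole theorem is clear, because $V^P/N\to\Lb$ is the normalization. We now fix $\LG=\LG(P,o)$.

\subsection{A sufficient condition}
We use the classification of deformations of quotient singularities. Let $B$ be a filtered Poisson algebra with bracket of degree $-2$ and with $\gr B=\C[V^P]^N$, graded by total degree. Then there is a filtered Poisson isomorphism $B\cong\Zb_{c'}(N)$, for some $c'$, inducing the identity on $\gr$. This is \cite[Theorem 1.4]{Be3} together with the graded universal property of Namikawa's deformation; see \cite{Na} and \cite[Section 2]{Lo2}. The rest of the next proof is a form of Hironaka's lemma.

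\begin{prop}\label{prop:sufficient}
Assume that $(W,P)$ has the restriction property and that $N$ fixes $o$. Then there is a $\C^\times$-equivariant Poisson isomorphism $\Lb\cong\ZC_{c'}(N,V^P)$ for some $c'$.
\end{prop}

\begin{proof}
The algebra $B=\C[\Lb]\subset\C[T^*X^\circ]^N$ has two filtrations $F\subset F'$. The first is the quotient of the order filtration of $\Zb_c(W)$, and the second is by order on $T^*X^\circ$. Let $\mathcal R\subset\mathcal R'\subset B[t]$ be the Rees algebras. Choose $\delta\in\C[\h]^W$ whose zero set in $X$ is $X\smallsetminus X^\circ$.

Let $b\in F'_k$. After multiplying $b$ by a power of $\delta$, its symbol lies in $\C[V^P]^N$. By the restriction property it is then the symbol of an element of $F_k$. Induction on $k$ gives $\delta^rb\in F_k$ for some $r$. So every element of $\mathcal R'$ is regular on $\Spec\mathcal R$ away from $\{t=\delta=0\}$. This set has codimension at least two, since $\{t=0\}$ is irreducible and $\delta$ does not vanish identically on it. Hence $\mathcal R'$ lies in the normalization of $\mathcal R$.

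It follows that $\gr_{F'}B$ is finite over the image $\C[V^P]^N$ of $\gr_FB$. It is also contained in $\C[T^*X^\circ]^N$. As $\C[V^P]^N$ is normal, $\gr_{F'}B=\C[V^P]^N$.

Now filter $B$ by weight plus twice the order, and apply the classification above. The resulting isomorphism sends $\eu$ to $\eu$ plus a constant, because $\C[V^P]^N$ has no elements of degree one. So it is equivariant.
\end{proof}

Note that $N$ fixes $o$ if $o$ is the only cuspidal point, or if $N_W(P)$ acts on $\h_P$ through $P\cdot\C^\times$.

\subsection{Linear characters}
Consider the restriction map
\begin{equation}\label{eq:res}
\C[\h]^W\longrightarrow\C[X]^N .
\end{equation}
It is surjective whenever $(W,P)$ has the restriction property. By \cite[Theorem 2.1]{ABDR}, it is surjective if and only if $N$ is a reflection group, its arrangement is the restriction to $X$ of that of $W$, and its degrees are among those of $W$ (with multiplicity).

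\begin{lem}\label{lem:line}
Let $\dim X=1$. Then $(W,P)$ has the restriction property if and only if \eqref{eq:res} is surjective, if and only if $|N|$ is a degree of $W$.
\end{lem}

\begin{proof}
We have $\C[V^P]^N=\C[x^m,xy,y^m]$ with $m=|N|$. The function $xy$ is the restriction of $\eu$. By complex conjugation, $y^m$ extends to an invariant if and only if $x^m$ does.
\end{proof}

Call $o$ \emph{linear} if $o=o_{\chi|_P}$ for a linear character $\chi$ of $W$.

\begin{prop}\label{prop:linear}
If $o$ is linear and $\Lb$ is normal, then \eqref{eq:res} is surjective.
\end{prop}

\begin{proof}
Add scalars so that $\chi(a_H)=0$ for all $H$. By \eqref{eq:Az}, each $z\in\Zb_c(W)$ restricts on the zero section to a polynomial $z(x,0)\in\C[\h]^W$. The same holds for $z'\in\Zb_c(P)$, and the value of $z'(x,0)$ at the origin is $z'(o)$. So \eqref{eq:BE} shows that $z|_\LG(x,0)=z(x,0)$ for $x\in X^\circ$.

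Let $f\in\C[X]^N$. It is a rational function on $\Lb$ by \eqref{eq:ff}, and it is integral over $\C[\h]^W$. Hence $f=z|_\LG$ for some $z$, and $z(x,0)$ extends $f$.
\end{proof}

\section{The infinite families}\label{sec:infinite}

Let $W=G(\ell,p,n)$ with $\ell\geq2$, and put $d=\ell/p$. We assume that $c$ is invariant under $G(\ell,1,n)$, which is automatic for $n\geq3$. Groups of rank two with arbitrary parameter are treated in Section~\ref{sec:ranktwo}. Extending $c$ by zero, $\ZC_c(G(\ell,1,n))$ is the quotient of $\ZC_c(W)$ by $\mu_p$.

Let $c_1$ be the value of $c$ on transpositions. When $c_1=0$, the defining relations give
\begin{equation}\label{eq:sym}
\ZC_c(W)=S^n/G(p,p,n),\qquad S=\ZC_c(\mu_d)=\{uv=F(\eu)\},
\end{equation}
where $\zeta\in\mu_p$ acts on $S$ by $(u,v)\mapsto(\zeta u,\zeta^{-1}v)$.

\begin{lem}\label{lem:fixed}
Every cuspidal point of $\ZC_c(G(\ell,p,n))$ is fixed by $G(\ell,1,n)$.
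\end{lem}

\begin{proof}
If $c_1=0$ or $n=1$, a cuspidal point is the image of a tuple of $\C^\times$-fixed points of $S$, and these are fixed by $\mu_p$. Otherwise, by \cite[Section 5]{Be2}, a family with more than one member consists of all constituents of the restrictions of the characters in a family of $G(\ell,1,n)$. It is therefore stable.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:list} for $G(\ell,p,n)$]
Up to conjugation by $G(\ell,1,n)$, we have $P=G(\ell,p,m)\times\s_\lambda$. Let $k$ be the length of $\lambda$, and assume $P\ne1$. By Lemma~\ref{lem:fixed}, $N$ fixes $o$. So it suffices to prove the restriction property in the cases listed in Theorem~\ref{thm:list}(ii), and non-normality in the others.

Suppose $\lambda=(a^k)$, and $m>0$ or $p\mid a$. Then $N=G(\ell,1,k)$. By Weyl's theorem on multisymmetric functions, $\C[V^P]^N$ is generated by the sums $\sum_{i=1}^kf(v_i)$ with $f\in\C[\C^2]^{\mu_\ell}$. Up to a non-zero factor and a constant, these are the restrictions of the corresponding sums for $W$. If instead $m=0$, $k=1$ and $a\mid p$, then $|N|=dn$ is a degree of $W$, and Lemma~\ref{lem:line} applies.

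In all other cases $\s_\lambda\neq1$, so the existence of $o$ forces $c_1=0$. Then $\Lb$ is the image of the map $S^k\to S^n$ which repeats the $i$th point $\lambda_i$ times and appends $m$ fixed points. By \eqref{eq:ff} its normalization is $S^k/\overline N$, where $\overline N=N/\mu_d^k$.

Suppose two parts differ, say $\lambda_1\ne\lambda_2$ after reordering. A general point of $S^k$ with equal first two coordinates is smooth and has trivial stabilizer in $\overline N$. At this point, every tangent vector $(\lambda_2w,-\lambda_1w,0,\dots,0)$ is killed by all symmetric functions on $S^n$. So the normalization map is not a closed embedding.

There remains the case $m=0$, $\lambda=(a^k)$, $a\geq2$, $p\nmid a$. Put $g=\gcd(a,p)<p$. Then $\overline N=G(p,p/g,k)$, and $h=\prod_{i=1}^k(u_i^g+v_i^{p-g})$ is a function on the normalization. Choose a $\C^\times$-fixed point of $S$. Restrict the first factor of $S^k$ to the $u$-axis through that point, and the other factors to the $v$-axis. Then $h$ becomes $u_1^g(v_2\cdots v_k)^{p-g}$.

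On the other hand $\Zb_c(W)=\bigoplus_{j=0}^{p-1}(\C[S]_j^{\otimes n})^{\s_n}$, where $\C[S]_j$ is the $\mu_p$-eigenspace containing $u^j$. On the product of axes, the summand $j=0$ gives only exponents divisible by $p$. The summand $j>0$ gives only multiples of $u_1^{ja}(v_2\cdots v_k)^{(p-j)a}$. So if $\Lb$ is normal, then $ja\le g$ for some $j>0$. This forces $j=1$ and $a=g\mid p$. If $k\geq2$ we also need $(p-1)a\le p-a$, which contradicts $a\geq 2$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:list} for $\Gamma_n$]
Here (i) and (ii) of Theorem~\ref{thm:main} are equivalent by \cite[Theorem 1.1]{BMS}. At non-zero level, $\lambda=(1^k)$ and $\Lb$ is normal \cite[Proposition 1.4]{BMS}. At level zero, $\ZC_c(\Gamma_n)=S^n/\s_n$ with $S=\ZC_c(\Gamma)$, and the leaf closures are as above \cite[Section 5]{BMS}. The sums $\sum f(s_i)$, $f\in\C[S]$, give normality for rectangular $\lambda$, and the tangent vector argument excludes it otherwise. Taking $c=0$ shows that this condition is the restriction property. The case $\Gamma=1$ covers the symmetric groups.
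\end{proof}

\section{Exterior powers}\label{sec:exterior}

In this section all reflections $s_H$ have order two and $c$ is a non-zero constant. After rescaling, we take $a_H=(1-s_H)/2$, which acts on $\h$ as $\pi_H$. For $b\in\End\h$, write $db$ for its action on $\Lambda\h$ as a derivation. Then $a_H$ acts on $\Lambda\h$ as $d\pi_H$. A module $M$ is rigid if and only if $\sum_H\pi_H\otimes s_H$ vanishes on $\h\otimes M$.

\subsection{Cuspidal points}

\begin{lem}\label{lem:count}
The groups $A_n$, $B_3$, $D_5$, $D_6$, $D_7$, $G(3,3,5)$ and $G(4,2,3)$ have no cuspidal point. Among the groups
\begin{equation}\label{eq:seven}
B_2,\quad I_2(5),\quad D_4,\quad G(3,3,4),\quad E_6,\quad G(4,2,2),\quad G(3,3,3),
\end{equation}
the first six have at most one, and the last has at most two.
\end{lem}

\begin{proof}
Type $A$ is smooth, and for $B_3$ see \cite[Theorem 9.1]{BMS}. By Lemma~\ref{lem:fixed}, the cuspidal points for $G(\ell,p,n)$ inject into those for $G(\ell,1,n)$. In the notation of \cite[Theorem 1.2]{BMS}, the latter correspond to the $\beta\in\Xi(\mathbf c)$ with $\varrho(\beta)=n$.

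For $G(\ell,\ell,n)$ we have $\Delta(\mathbf c)=\{e_1,\dots,e_{\ell-1}\}$ and $\varrho(\beta)=(\beta,\beta)/2$. The inequalities $\varrho(\beta+e_i)>\varrho(\beta)$ say that $\beta$ is dominant. So we count weakly decreasing $\ell$-tuples of integers with sum $0$ and sum of squares $2n$. This settles all the groups of this form, including $B_2=G(4,4,2)$ and $I_2(5)=G(5,5,2)$.

For $G(4,2,n)$, $\mathbf c$ is proportional to $(-1,-1,1,-1)$, and $\Delta(\mathbf c)$ consists of the orthogonal roots $e_1+e_2$ and $e_2+e_3$. So we count non-negative solutions of $k_1^2+k_2^2=n$.

For $E_6$, the bracket of the two quadratic invariants is a non-zero multiple of $\sum x_iy_i-\frac12\sum s_H$, and it vanishes at a cuspidal point. So the characters in a cuspidal family vanish on reflections. The characters with this property are $10_s,20_s,60_s,80_s,90_s$, and they form one family \cite[Theorem 1.1]{Ci}.
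\end{proof}

\begin{lem}\label{lem:support}
Let $P$ be one of the groups \eqref{eq:seven} and $o\in\ZC_c(P)$ a cuspidal point. There is an exterior power $\psi=\Lambda^j\h_P$ with the following property. If $\NC$ is an $\Hb_c(P)$-module which is finite free over $\C[[\h_P]]$ with fibre $\psi$, then $\Zb_c(P)$ acts on this fibre through $o$.
\end{lem}

\begin{proof}
Exterior powers of $\h_P$ are irreducible, so $\Zb_c(P)$ acts on the fibre through some point $q$. Write $\Hb=\Hb_c(P)$ and $R=\C[\h_P]\rtimes P$. For a $P$-module $F$, viewed as a right $R$-module killed by $\h_P^*$, put $\nabla(F)=F\otimes_R\Hb$. Since $\NC$ is flat over $\C[\h_P]$,
\begin{equation}\label{eq:tor}
\nabla(F)\otimes_\Hb\NC=(F\otimes\psi)^P,\qquad\Tor^\Hb_{>0}(\nabla(F),\NC)=0 .
\end{equation}

\emph{The first five groups.} Take $j=\frac12\dim\h_P$. We claim that $\psi\otimes\psi$ contains an irreducible rigid module $M$. Let $T=\sum s_H$.
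\begin{itemize}
\item For $B_2$ and $I_2(5)$, let $\rho_a$ be induced from the $a$th power of a faithful character of the rotation subgroup, with $\rho_1=\h_P$. Then $\rho_2\subset\psi\otimes\psi$. The element $T$ kills both $\rho_2$ and $\h_P\otimes\rho_2=\rho_1\oplus\rho_3$, so $\rho_2$ is rigid. Take an irreducible summand.
\item For $G(\ell,\ell,4)$ with $\ell=2,3$, take the two-dimensional irreducible module of the quotient $\s_4$. It is rigid because each $\sum_{i'\neq i}(i\,i')$ kills it. It occurs among the diagonal matrices in $\End\psi$. Moreover $\psi\otimes\psi=\End\psi\otimes\det$ and $M\otimes\det\cong M$.
\item For $E_6$ take $10_s$, which is rigid by \cite[Theorem 3.5]{Ci}. On the derived subgroup, $10_s=5\oplus\overline5$ and $\psi=20_s=\Lambda^25\oplus\Lambda^2\overline5$. So $\psi\otimes\psi$ contains $\Lambda^45=\overline5$, and hence $10_s$.
\end{itemize}
By Lemma~\ref{lem:count}, $o=o_M$.

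We now argue in the spirit of \cite[Section 4]{Ci}. The Koszul resolution of $M^*$ over $\C[\h_P^*]$ has terms $\nabla(M^*\otimes\Lambda^i\h_P)$, and it is a complex of right $\Hb$-modules. Indeed, write $\pi_H=\alpha_H^\vee\otimes\alpha_H$. Multiplying the differential of $m\otimes\omega$ by $x\in\h_P^*$ gives a multiple of
\[
\sum_Hx(\alpha_H^\vee)\,(m\otimes\iota_{\alpha_H}\omega)\,s_H .
\]
As $s_H$ fixes $\iota_{\alpha_H}\omega$, this vanishes by rigidity.

By \eqref{eq:tor}, $\Tor^\Hb_*(M^*,\NC)$ is computed by a complex with terms $(M^*\otimes\psi\otimes\Lambda^i\h_P)^P$. Now $T$ acts on $M^*\otimes\psi$ as $\sum s_H\otimes(1-2\,d\pi_H)=0$, and it acts on $\Lambda^i\h_P$ by a non-zero scalar unless $i=j$. So the only non-zero term is the one with $i=j$, and $\Tor^\Hb_j(M^*,\NC)\ne0$. If $q\neq o$, some central element would kill $M^*$ and act invertibly on $\NC$. Hence $q=o$.

\emph{The last two groups.} Take $j=1$ for $G(4,2,2)$, and $j\in\{1,2\}$ for $G(3,3,3)$. The centre of $P$ acts non-trivially on $\psi\otimes\psi$. So \eqref{eq:tor} gives $\nabla(\psi)\otimes_\Hb\NC=0$ and $\nabla(\psi^*)\otimes_\Hb\NC\neq0$. In particular $q$ lies in the support of $\nabla(\psi^*)$.

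Since $s_H=s_H^{-1}$, the matrices $\theta_{E^*}(v)$ are the transposes of the $\theta_E(v)$. Apply \eqref{eq:Az} with $\h,\h^*$ and left, right exchanged. It shows that $\nabla(\psi)$ and $\nabla(\psi^*)$ have the same annihilator in the centre, so $q$ lies in the support of $\nabla(\psi)$ too. If $q$ were smooth, $\Hb/\mathfrak m_q\Hb$ would be a matrix algebra, and $\nabla(\psi)\otimes_\Hb\NC$ could not vanish. So $q$ is singular. All proper parabolic subgroups of $P$ are of type $A$, so $q$ is cuspidal.

For $G(4,2,2)$ this means $q=o$. For $G(3,3,3)$, the two values of $j$ give different values of $\eu(q)$, and both occur, as one sees from completed Verma modules. By Lemma~\ref{lem:count}, $j$ determines $q$, and both cuspidal points arise.
\end{proof}

\subsection{The obstruction}
Let $W$ be irreducible, and let $d^*$ be its smallest non-zero codegree. An invariant vector field of weight less than $d^*$ is then the Euler field times an invariant function.

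\begin{prop}\label{prop:exterior}
Let $P$ be one of the groups \eqref{eq:seven}. Then $\Lb$ is not normal in either of the following cases.
\begin{enumerate}
\item[(i)] $\dim X=1$, and $|N|$ is smaller than $d^*$ and than all degrees of $W$.
\item[(ii)] $\dim X=2$, $N$ is a reflection group, and the restricted arrangement has $r$ lines with $r-2<d^*$.
\end{enumerate}
\end{prop}

\begin{proof}
Assume that $\Lb$ is normal.

\emph{Step 1: a central element.} In case (i), as in Proposition~\ref{prop:linear}, there is $z\in\Zb_c(W)$ of weight $|N|$ with $z|_\LG=f$, where $f$ generates $\C[X]^N$.

In case (ii), let $\phi$ be the product of equations of the $r$ lines, and put $\xi=\phi_{x_2}\eta_1-\phi_{x_1}\eta_2$. This vector field has weight $r-2$. It is tangent to the lines and is nowhere parallel to the Euler field on $X^\circ$. The fixed line of each reflection in $N$ is one of the $r$ lines, so $dx_1\wedge dx_2/\phi$ is $N$-invariant. Hence $\xi$ is $N$-invariant, and it is a rational function on $\Lb$.

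We check that $\xi$ is regular. Let $\nu$ be the valuation of a prime divisor of $\Lb$, extended to $\C(T^*X)$. It is non-negative on $\C[X]$. The variety $\Lb$ is finite over the product of the images of $X$ in $\h/W$ and of $X^*$ in $\h^*/W$. So its fibre over $0\in\h/W$ has codimension at least two, and the centre of $\nu$ in $X$ is not the origin. Let $Q$ be the pointwise stabilizer of this centre. By \eqref{eq:BE}, $\nu$ is non-negative on the image of $\Zb_c(Q,\h)$. That image contains $x_1\eta_1+x_2\eta_2$ and the $\eta_v$ with $v\in\h^Q$. Since $\h^Q$ is either $X$ or one of the lines, $\xi$ is a $\C[X]$-linear combination of these elements. So $\nu(\xi)\geq0$. Thus $\xi=z|_\LG$ for some $z$ of weight $r-2$.

\emph{Step 2: its action on a Verma module.} Take $\psi=\Lambda^j\h_P$ as in Lemma~\ref{lem:support}, and let $E=\Lambda^{j+1}\h$. The restriction $\C[U_P]\otimes E$ of $\Delta(E)$ is a module over $\Hb_c(P,\h)$. So for $x\in X^\circ$ the algebra $\Zb_c(P,\h)$ acts on the fibre
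\[
E=\bigoplus_i\Lambda^i\h_P\otimes\Lambda^{j+1-i}X .
\]
The Euler element of $P$ acts as $\sum_{H\supset X}d\pi_H$, which separates these summands.

For $v\in X$, the element $\eta_v$ acts as $d\theta_\h(v)$. The operator $\theta_\h(v)$, evaluated at $x$, commutes with $P$. So it is a scalar on $\h_P$ and restricts to some $\vartheta(v)\in\End X$. We have
\begin{equation}\label{eq:cyclic}
\vartheta(v)x=\sum_{H\not\supset X}\frac{\alpha_H(v)}{\alpha_H(x)}\pi_Hx=\sum_H\pi_Hv=\kappa v,\qquad\kappa>0 .
\end{equation}
In case (ii), the residue of $\vartheta$ along each of the $r$ lines is a positive multiple of a rank one projection. So for general $x$ and $v$ the eigenvalues of $\vartheta(v)$ are distinct.

Fix a general $x$. In both cases, the generalized eigenspaces of $\Zb_c(P,\h)$ in $\psi\otimes X$ are then of the form $\psi\otimes(\text{line})$. Complete $\C[U_P]\otimes E$ at $x$, and reduce modulo the maximal ideal of $x$ in $\C[X]$. This gives an $\Hb_c(P)$-module $\C[[\h_P]]\otimes E$. The image of $\Zb_c(P,\h)$ generates a finite commutative $\C[[\h_P]]^P$-algebra of endomorphisms, so the decomposition of the fibre lifts to the module. By Lemma~\ref{lem:support}, $\Zb_c(P)$ acts on $\psi\otimes X$ through $o$.

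Therefore $A_z(x)$ acts on $\psi\otimes X$ as $z|_\LG$ does, namely as $1\otimes a$, where
\[
a=f(x)\ \text{ in case (i)},\qquad a=\vartheta(\xi(x))+\text{scalar}\ \text{ in case (ii)}.
\]

\emph{Step 3: an invariant vector field.} Define $\overline A\in(\C[\h]\otimes\End\h)^W$ by
\[
\Tr_\h(\overline A\,b)=\Tr_E(A_z\,db)\qquad\text{for all }b\in\End\h .
\]
Then $x\mapsto\overline A(x)x$ is an invariant vector field of the same weight as $z$. By hypothesis it is zero in case (i), and parallel to $x$ in case (ii). For $x\in X$, the operator $\overline A(x)$ commutes with $P$, so it preserves $X$.

Let $b\in\End X$, traceless in case (ii), and extend it by zero on $\h_P$. Then $db$ is $1\otimes b$ on $\psi\otimes X$, and it is zero on the other summands of $E$. In case (i) we get $\overline A(x)x=(\dim\psi)f(x)x\neq0$. In case (ii) we get $\overline A(x)|_X=(\dim\psi)\vartheta(\xi(x))+\text{scalar}$. By \eqref{eq:cyclic},
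\[
\overline A(x)x\equiv\kappa(\dim\psi)\,\xi(x)\not\equiv0\pmod{\C x}.
\]
Both are contradictions.
\end{proof}

\section{The exceptional groups}\label{sec:exceptional}

We now finish the proofs of Theorems~\ref{thm:main} and~\ref{thm:list}. We assume $c\neq0$ and $1\neq P\neq W$. In each case we show either that Proposition~\ref{prop:sufficient} applies, or that both normality and the restriction property fail.

\subsection{Rank two}\label{sec:ranktwo}
Let $W$ be any irreducible group of rank two. Then $P$ is cyclic and $\h_P$ is a line, so $N$ fixes $o$. Every character of $P$ is a power of the determinant, so $o$ is linear. Apply Proposition~\ref{prop:linear} and Lemma~\ref{lem:line}.

\subsection{Groups with one class of reflections}
The groups of rank at least three with one class of reflections are $H_3$, $H_4$, $E_6$, $E_7$, $E_8$, $G_{24}$, $G_{27}$, $G_{29}$, $G_{31}$, $G_{33}$ and $G_{34}$. Each of their reducible parabolic subgroups has a factor of type $A$. By Lemma~\ref{lem:count}, the only possible labels are those below.

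In the following cases $\dim X=1$ and $|N|$ is a degree of $W$:
\begin{gather*}
(H_3,I_2(5)),\quad(H_4,H_3),\quad(E_7,E_6),\quad(E_8,E_7),\quad(G_{27},B_2),\quad(G_{27},I_2(5)),\\
(G_{29},G(4,4,3)),\quad(G_{33},D_4),\quad(G_{34},G_{33}).
\end{gather*}
For $(G_{33},D_4)$ the cuspidal point is unique, and in the other cases $N_W(P)=P\cdot Z(W)$. So Proposition~\ref{prop:sufficient} applies.

For $(G_{24},B_2)$ and $(G_{33},G(3,3,4))$ we have $|N|=2$. The smallest degree is $4$, and $d^*$ is $8$ and $6$ respectively. So Proposition~\ref{prop:exterior}(i) applies. Proposition~\ref{prop:exterior}(ii) applies to the following pairs.
\[
\begin{array}{c|ccccccc}
W&E_6&E_8&H_4&G_{29}&G_{31}&G_{33}&G_{34}\\ \hline
P&D_4&E_6&I_2(5)&B_2&G(4,2,2)&G(3,3,3)&D_4\\
N&A_2&G_2&I_2(10)&G(4,1,2)&G_8&G_4&G(6,1,2)\\
r-2&1&4&8&4&4&2&6\\
d^*&3&6&10&8&12&6&12
\end{array}
\]
In all nine cases the restriction property fails too, because $f$, respectively $\xi$, does not extend to an invariant.

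The remaining pairs are $(E_7,D_4)$, $(E_8,D_4)$, $(G_{34},G(3,3,3))$ and $(G_{34},G(3,3,4))$. Apply Lemma~\ref{lem:heredity} with $Q=E_6$ or $Q=G_{33}$, both at $c$ and at $0$.

\subsection{The group $F_4$}
If $P$ is $B_3$ or $C_3$, then $N=\{\pm1\}$ comes from the centre, and Proposition~\ref{prop:sufficient} applies. For the other labels $o$ is linear. Indeed, if $P$ has only factors of type $A$, then $c|_P=0$. If $P=B_2$, then a cuspidal point exists only when the two values of $c$ agree up to sign, and it is unique \cite[\S6F]{BT}. It comes from a rigid linear character, which extends to $F_4$.

Among these labels, \eqref{eq:res} is surjective only for $A_2$ and $\widetilde A_2$, where $N$ is dihedral and $o$ is unique. The diagonal invariants of a dihedral group are generated by polarizations \cite{Hu}, so the restriction property holds there. Proposition~\ref{prop:linear} excludes the rest. Corollary~\ref{cor:coxeter} now follows.

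\subsection{The groups $G_{25}$ and $G_{32}$}
Apart from $G_{25}\subset G_{32}$, the labels are among $\mu_3$, $\mu_3^2$, $G_4$ and $G_4\times\mu_3$. We claim that $o$ is linear. Let $k_0,k_1,k_2$ be the eigenvalues of $a_H$.

If two of them coincide, then $W$ has a linear character whose restriction to every parabolic subgroup is rigid. Moreover $\mu_3$ and $G_4$ each have a single cuspidal point, by \eqref{eq:rankone} and \cite[\S18.B]{Bo2}. The claim follows.

If they are distinct, then $P=G_4$. Up to a common factor, $\eu(o_E)$ equals $k_i$, $(k_i+k_j)/2$ or $(k_0+k_1+k_2)/3$, according as $\dim E$ is $1$, $2$ or $3$. So a cuspidal family with no linear character would contain the three-dimensional module $E$, and some $k_i$ would be the mean of the three. After twisting by a linear character and adding scalars, $a_H$ is a multiple of $s_H-s_H^{-1}$, where $s_H$ generates $W_H$. As $E$ is orthogonal, the $\theta_E(v)$ are commuting skew-symmetric $3\times3$ matrices, and so have the joint eigenvalue $0$. Hence $z(x,0)$ is an eigenvalue of $A_z(x)$. Letting $x\to0$ gives $o_E=o_{\mathrm{triv}}$, a contradiction. Since linear characters of $G_4$ are powers of the determinant, the claim is proved.

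The map \eqref{eq:res} is surjective only for $(G_{25},\mu_3^2)$. There $\dim X=1$ and $o$ is unique, so Proposition~\ref{prop:sufficient} applies. Proposition~\ref{prop:linear} excludes the other pairs.

\subsection{The group $G_{26}$}
If $\dim X=1$, then $N=\mu_6$ comes from the centre and $6$ is a degree. If $P=\mu_3$, then $o$ is linear and \eqref{eq:res} is not surjective. If $P=A_1$, then $o$ is unique, and the next lemma completes the proof.

\begin{lem}
The pair $(G_{26},A_1)$ has the restriction property.
\end{lem}

\begin{proof}
Here $N=G_5=\mathsf T\times\mu_3$, with $\mathsf T\subset SL(X)$ binary tetrahedral. Let $A=\C[X\oplus X^*]^N$. The image of restriction contains $\eu$, so it suffices to show that it surjects onto $A/(\eu)$.

The ring $\C[X]^{\mathsf T}$ has generators $f_6,f_8,f_{12}$ of the indicated degrees. It is free over $\C[f_6,f_{12}]$ with basis $1,f_8,f_8^2$. Substitute $y=\sigma\det(x,-)$. This identifies $A/(\eu)$ with the span of the $f\sigma^b$, where $f\in\C[X]^{\mathsf T}$ has degree $a+b$, with $a,b\geq0$ and $a\equiv b\pmod 3$. So $A/(\eu)$ is generated by
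\[
f_6\sigma^b\ (b=0,3,6),\qquad f_8\sigma^b\ (b=1,4,7),\qquad f_{12}\sigma^b\ (b=0,3,6,9,12).
\]
By the symmetry between $\h$ and $\h^*$, we need only consider $b\le a$. The case $b=0$ is the surjectivity of \eqref{eq:res}, which holds by \cite{ABDR}.

Let $\omega=e^{2\pi i/3}$. In the usual coordinates $X=\{x_1=x_2\}$, and for $a\equiv b\pmod6$ we have the invariants
\[
I_{a,b}=\sum_{i<j}\sum_{k=0}^2(x_i-\omega^kx_j)^a(y_i-\omega^{-k}y_j)^b .
\]
At $x=(\epsilon,\epsilon,1)$, $y=(1,1,-2\epsilon)$, where $\eu=0$, they expand as
\begin{gather*}
I_{3,3}=-6+\cdots,\qquad I_{7,1}=30\epsilon+\cdots,\qquad I_{4,4}=24\epsilon+\cdots,\\
I_{6,0}=6(1-20\epsilon^3+\cdots),\qquad I_{9,3}=-6(1+32\epsilon^3+\cdots).
\end{gather*}
The first three give $f_6\sigma^3$, $f_8\sigma$ and $f_8\sigma^4$. The expansion of $I_{9,3}$ is not proportional to that of $I_{6,0}^2$, so we also get $f_{12}\sigma^3$.

The last generator $f_{12}\sigma^6$ has weight zero. The weight zero part of $\C[X\oplus X^*]$ is generated by $\eu$ and orthonormal coordinates $t_1,t_2,t_3$ of the $\mathfrak{sl}_2$ moment map. Its $\mathsf T$-invariants are generated by $\eu$, $t_1t_2t_3$, $\sum t_i^4$ and $\prod_{i<j}(t_i^2-t_j^2)$. The first three lie in the image by the above. The fourth is a non-zero multiple of $\{t_1t_2t_3,\sum t_i^4\}$, and the image is a Poisson subalgebra.
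\end{proof}

\section{The pair $(G_{32},G_{25})$}\label{sec:G32}

Let $W=G_{32}$, with degrees $12,18,24,30$, and let $s_H$ be the reflection in $H$ with eigenvalue $\omega$. The space $X$ fixed by $P=G_{25}$ is the root line of one such reflection $s$, and $N=\mu_6=Z(W)$. Choose unit roots $r_H$ in a single $W$-orbit. The inner products of one of them with the other $39$ have modulus $0$ (twelve times) and $3^{-1/2}$ ($27$ times).

\begin{proof}[Proof of Theorem~\ref{thm:G32}]
As $6$ is not a degree, \eqref{eq:res} is not surjective. When two eigenvalues of $a_H$ coincide there is a linear cuspidal point, and its leaf has non-normal closure by Proposition~\ref{prop:linear}.

Now let $a_H=c_1s_H+c_2s_H^2$ with $(c_1,c_2)$ generic. In particular we assume that
\begin{equation}\label{eq:generic}
\chi(a_H)=0\ \Longrightarrow\ \chi(s)=0\qquad\text{for all irreducible characters $\chi$ of $W$}.
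\end{equation}

\emph{Step 1: the leaf.} The twelve root lines of $P$ form four orthogonal frames, which $P$ permutes through the alternating group. The three $s_H$ belonging to one frame induce the same $3$-cycle. Let $M$ be the three-dimensional constituent of this permutation representation. For $i=1,2$, the operator $\sum_{H\supset X}\pi_H\otimes s_H^i$ on $\h_P\otimes M$ is the identity tensored with a class sum of $3$-cycles, which is zero on $M$. So $M$ is rigid, $\sum_{H\supset X}a_H$ kills $M$, and $o=o_M$ is cuspidal.

For generic $c$, the group $G_{25}$ has only one family that is not a singleton \cite{Th}. So $\LG=\LG(P,o)$ is the only leaf labeled by $P$. Let $x$ be a coordinate on $X$, and put $e=\eu|_\LG=x\eta$. Then $B=\C[\Lb]$ is a graded subalgebra of $\C[x^{\pm6},e]$. It contains $e$, and it contains $x^{6i}$ for all large $i$.

\emph{Step 2: $x^6e\in B$.} The vector field $\xi(v)=\sum_H\langle v,r_H\rangle^7r_H$ is invariant of weight $6$. For a unit root $r\in X$ we have $|\langle\xi(r),r\rangle|\geq1-27\cdot3^{-4}>0$. Write $\xi$ as in \eqref{eq:field} for the group $P$, and let it act on $M\otimes\C[T^*X^\circ]$. The functions $\alpha_H(\xi)/\alpha_H$ with $H\supset X$ all have the same restriction to $X$, because these $H$ form one $P$-orbit. As $\h_P$ and $\sum_{H\supset X}a_H$ kill $M$, we get $\xi|_\LG=\xi|_X$. This is a non-zero multiple of $x^6e$.

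\emph{Step 3: some $g\in\C[\h^*]^W_+$ does not vanish identically on $\{e=0\}\subset T^*X^\circ$.} Suppose otherwise. Make $M\otimes\C[x^{\pm1}]$ into a module over the localization of $\Hb_c(P,\h)$, with $\eta$ acting by zero. By Section~\ref{sec:leaves}, $\Ind_P^W(M\otimes\C[x^{\pm1}])$ is a graded $\Hb_c(W)$-module. It is killed by $\eu$ and by $\C[\h^*]^W_+$. So the submodule $K$ generated by its part of non-negative weight is bounded below.

Consider any graded module which is bounded below, has finite-dimensional graded pieces and is killed by $\eu$. Its lowest piece $E$ is killed by $\h$, hence by $\sum a_H$. The kernel and cokernel of the map from $\Delta(E)$ are modules of the same kind, starting in higher weight. By induction, the graded character of $K$ is a convergent integer combination of shifted characters of modules $\Delta(\chi)$ with $\chi(a_H)=0$.

By \eqref{eq:generic}, each such $\chi$ vanishes at $w=\omega s^{-1}$. Hence $w$ has trace zero on every graded piece of $K$. But $w$ is the element of $P$ acting on $\h_P$ as the scalar $\omega$. It acts trivially on $M$ and fixes exactly six points of $W/P$, represented by $Z(W)$. So its trace on $K_0=\Ind_P^WM$ is $18$, a contradiction.

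\emph{Step 4: conclusion.} By Step 3 there is a homogeneous $g$ with $g|_\LG=x^{-6i}\gamma(e)$ and $\gamma(0)\neq0$. Replacing $g$ by a power, we may assume $x^{6i+6}\in B$. Then $x^6\gamma(e)\in B$, and Step 2 gives $x^6\in B$. So the part of $B$ of non-negative weight is $\C[x^6,e]$.

Since $\LG$ is the only leaf with its label, the same argument applies with $\h$ and $\h^*$ exchanged. So the part of non-positive weight is $\C[v,e]$, where $v=x^{-6}F(e)$ for some polynomial $F$. For large $i$, $v^i$ is the restriction of an element of $\C[\h^*]^W$ of degree $6i$ that is non-zero on $X^*$. Comparing symbols gives $\deg F=6$. By \eqref{eq:rankone}, $B=\Zb_{c'}(\mu_6)$, where $c'$ is given by the roots of $F$.
\end{proof}

\end{document}
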